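\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle {#1} \rangle}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\vS}{{\mathcal S}}
\newcommand{\vG}{{\mathcal G}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\ep}{\epsilon}
\newcommand{\f}{\frac}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}

\begin{document}

\title[The Kramers-Fokker-Planck equation]{Sharp $L^p-L^q$ estimates for the Kramers-Fokker-Planck equation with a bounded H\"older potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Global-in-time estimates, Kramers-Fokker-Planck operator, critical regularity, large-time asymptotics}

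\begin{abstract}
We determine, up to constant factors, the $L^p-L^q$ norm of the Kramers-Fokker-Planck semigroup for all times and in every dimension, assuming only that the potential is bounded and H\"older continuous of exponent $2/3$. The potential need not decay and the force may be a distribution. Under any weaker modulus of continuity, the estimate is false. For potentials tending to zero at infinity, however slowly, we also compute the leading term of the semigroup at large times. This includes the case of dimension two, which was open.
\end{abstract}

\maketitle

\section{Introduction}

A particle subject to friction, thermal noise and an external force $-\na V(x)$ has a phase space density governed by the Kramers-Fokker-Planck (KFP) equation (\cite{kr,risc}). With the physical constants set to one and the density divided by the square root of the Maxwellian, the equation reads
\begin{equation}\label{equation}
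\p_t u+Pu=0,\qquad u|_{t=0}=f,\qquad (x,v)\in\bR^n\times\bR^n,
\end{equation}
where
\[
P=H+v\cdot\na_x-\na V(x)\cdot\na_v,\qquad H=-\Delta_v+\f14|v|^2-\f n2,
\]
and $V$ is real-valued. A stationary solution is
\[
\gm(x,v)=e^{-V(x)/2}\psi(v),\qquad \psi(v)=(2\pi)^{-\f n4}e^{-|v|^2/4}.
\]

For strongly confining potentials, solutions approach a multiple of $\gm$ exponentially fast (\cite{hln,hrn}). Without confinement they spread out in $x$. This situation has mostly been studied for $C^1$ potentials such that
\begin{equation}\label{decay}
|V(x)|+\w{x}|\na V(x)|\le C\w{x}^{-\rho},\qquad \w{x}=(1+|x|^2)^{1/2}.
\end{equation}
Write $\|\cdot\|_{p\to q}$ for the operator norm from $L^p(\bR^{2n})$ to $L^q(\bR^{2n})$, and set
\[
\alpha(p,q)=\f n2\Big(\f1p-\f1q\Big),\qquad \gamma(t)=2\pi(1-e^{-2t})\Big(t-2\tanh\f t2\Big).
\]
The function $\gamma(t)$ comes from the fundamental solution for $V=0$ and is comparable to $\min(t^4,t)$. Wang and Zhu \cite{wz} proved that if $n=3$ and $\rho>1$, then
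\begin{equation}\label{upper}
\|e^{-tP}\|_{p\to q}\le C\gamma(t)^{-\alpha(p,q)},\qquad t>0,
\end{equation}
for $1\le p<q\le\infty$. Their proof is perturbative and relies on a resolvent analysis at zero energy in the spaces $L^{2,\sigma}=L^2(\bR^{2n};\w{x}^{2\sigma}dxdv)$. That kind of analysis also yields the expansion
\begin{equation}\label{expansion}
e^{-tP}=(4\pi t)^{-\f n2}\big(\w{\cdot,\gm}\gm+O(t^{-\ep})\big):\ L^{2,\sigma}\to L^{2,-\sigma},\qquad t\to\infty,
\end{equation}
for suitable $\sigma$, when $n=3$ and $\rho>2$ (\cite{w}), when $n=1$ and $\rho>4$ (\cite{nw}), and when $n\ge4$ and $\rho>n-1$ (\cite{pwz}). In \cite{pwz}, Pan, Wang and Zhu also obtain the weighted decay rate for odd $n\ge5$ and $\rho>1$, apply their results to $L^p-L^q$ estimates, and list the case $n=2$ as open.

Energy methods combined with Nash-type inequalities give decay rates for $V=0$ (\cite{bdmms}) and for logarithmic potentials (\cite{bds}). The closest work in this direction is the preprint of Gaddy \cite{ga}. It gives Gaussian upper bounds for the fundamental solution, of order $t^{-2n}$ for small $t$ and $t^{-n/2}$ for large $t$, in any dimension and with a variable diffusion matrix. The potential there is bounded and the constants depend on $\|\na V\|_\infty$. For singular forces, weak well-posedness of the associated stochastic equation is proved in \cite{chz} for subcritical distributional drifts, which for $-\na V(x)$ means a H\"older exponent of $V$ larger than $2/3$. Critical drifts of Morrey type are studied in \cite{jky}.

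Here we find the weakest condition on the increments of $V$ that implies (\ref{upper}). It is
\begin{equation}\label{ass}
|V(x)-V(y)|\le A\min\big(|x-y|^{\f23},1\big),\qquad x,y\in\bR^n,
\end{equation}
with an arbitrary constant $A$. Under (\ref{ass}), we define $e^{-tP}$ as the strong limit of the semigroups of the mollified potentials. Proposition \ref{limit} shows that this limit exists, and that it is the usual semigroup if $V$ is smooth or Lipschitz. On $L^\infty$ it is defined by duality. Our main result is the following two-sided estimate.

\begin{theorem}\label{th1}
Let $n\ge1$ and let $V$ satisfy (\ref{ass}). There is a constant $C$, depending only on $n$ and $A$, such that for all $1\le p\le q\le\infty$ and all $t>0$,
\begin{equation}\label{main}
C^{-1}\gamma(t)^{-\alpha(p,q)}\le\|e^{-tP}\|_{p\to q}\le C\gamma(t)^{-\alpha(p,q)}.
\end{equation}
\end{theorem}

Condition (\ref{ass}) cannot be relaxed at small or at large distances, even by a logarithm. By a modulus of continuity we mean a continuous, concave, nondecreasing function $\omega$ on $[0,\infty[$ with $\omega(0)=0$.

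\begin{theorem}\label{th2}
Let $n\ge1$, $1\le p<q\le\infty$, and let $\omega$ be a modulus of continuity. The following are equivalent.
\begin{itemize}
\item[(i)] For each $V\in C^\infty(\bR^n)$ with $|V(x)-V(y)|\le\omega(|x-y|)$ for all $x,y$, the estimate (\ref{upper}) holds with some constant $C$.
\item[(ii)] There is $A$ such that $\omega(r)\le A\min(r^{2/3},1)$ for all $r\ge0$.
\end{itemize}
Moreover, (\ref{upper}) holds for all potentials satisfying (\ref{decay}) if and only if $\rho\ge0$.
\end{theorem}

For a decaying potential, the large-time part of (\ref{main}) can be refined to an asymptotic formula. Let $G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, and let $\vG_t$ be the operator with integral kernel $\gm(x,v)G_t(x-x')\gm(x',v')$.

\begin{theorem}\label{th3}
Let $n\ge1$. Assume (\ref{ass}) and $V(x)\to0$ as $|x|\to\infty$. Then, for $1\le p<q\le\infty$ and $\sigma>\f n2$, one has as $t\to\infty$
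\begin{align}
t^{\alpha(p,q)}\|e^{-tP}-\vG_t\|_{p\to q}&\longrightarrow0,\label{as1}\\
\big\|(4\pi t)^{\f n2}e^{-tP}-\w{\cdot,\gm}\gm\big\|_{L^{2,\sigma}\to L^{2,-\sigma}}&\longrightarrow0,\label{as2}\\
(4\pi\gamma(t))^{\f n2}\|e^{-tP}\|_{1\to\infty}&\longrightarrow e^{-\inf V}.\label{as3}
\end{align}
If $V(x)=O(|x|^{-\rho})$ for some $\rho>0$, each limit is reached at a rate $O(t^{-\ep})$ with some $\ep>0$.
\end{theorem}

In particular, (\ref{expansion}) holds under (\ref{decay}) for every $n\ge1$ and every $\rho>0$.

The exponent $2/3$ is critical. The scaling $(t,x,v)\mapsto(r^2t,r^3x,rv)$, which governs short times, leaves the $C^{2/3}$ seminorm of $V$ unchanged, so the force does not become a small perturbation as $t\to0_+$. Instead of expanding around $V=0$, we use a positive commutator. It controls $5/12$ of a derivative in $x$ at each fixed velocity frequency, while the force costs only $1/3$. The moment equations then control the low frequencies in $x$, and Nash's Fourier splitting \cite{na} gives the upper bound. The counterexamples are sequences of potential wells. For Theorem \ref{th3}, we compare $e^{-tP}$ with the heat semigroup in $L^2$ and iterate the comparison over geometrically growing times.

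Throughout, $\|\cdot\|$ and $\w{\cdot,\cdot}$ are the norm and scalar product of $L^2(\bR^n)$ or $L^2(\bR^{2n})$, and solutions are taken real-valued. In Sections 2, 3 and 5 we assume (\ref{ass}), we normalize $V$ so that $\|V\|_\infty\le A$, and the positive constants $c,C$ depend only on $n$ and $A$. We fix $\chi\in C_0^\infty(\bR^n)$, even, with $0\le\chi\le1$, $|\na\chi|\le2$, $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. Duality arguments rest on the identity $(e^{-tP})^*=Je^{-tP}J$, where $Jf(x,v)=f(x,-v)$.

Section 2 contains the sub-elliptic estimate and the construction of the semigroup. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections 3, 4 and 5.

\section{The KFP semigroup with a H\"older potential}

Set $b=\na_v+\f v2$ and $\Pi u=\psi\int u\psi\,dv$. Then $H=b^*\cdot b$, and the spectral gap of $H$ gives
\begin{equation}\label{gap}
\|(1-\Pi)u\|\le\|bu\|.
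\end{equation}
For any $V\in C^\infty$, the closure of $P|_{C_0^\infty}$ in $L^2$ is maximally accretive (\cite[Proposition 5.5]{hln}). The same is true if $\na V$ is bounded, because $\na V\cdot\na_v$ then has relative bound zero with respect to the free operator. Since $\w{Pu,u}=\|bu\|^2$ on $D(P)$, the solution $u(t)=e^{-tP}f$ with $f\in D(P)$ satisfies
\begin{equation}\label{energy}
\|u(t)\|^2+2\int_0^t\|bu\|^2d\tau=\|f\|^2.
\end{equation}

We call $V$ \emph{regular} if it satisfies (\ref{ass}) and is smooth with all derivatives bounded. In that case $e^{-tP}$ preserves positivity, and $t\mapsto e^{-tP}f$ is $C^1$ with values in the Schwartz space $\vS$ when $f\in\vS$. These standard facts can be read from the Feynman-Kac formula, and they justify the integrations by parts below. We prove all estimates for regular potentials, with constants that do not involve derivatives of $V$, and then pass to the limit.

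\subsection{Elementary bounds}

The proof of the first bound below follows that of the uniform $L^p$ bound in \cite{wz}. The other two use the exponential weights of Davies \cite{da}.

\begin{lemma}\label{elem}
Let $V$ be regular. Then $\int\gm\,e^{-tP}f=\int\gm f$ whenever $f\in L^2$ and $\gm f\in L^1$, and
\begin{equation}\label{pp}
\|e^{-tP}\|_{p\to p}\le C,\qquad 1\le p\le\infty,\quad t\ge0.
\end{equation}
If $\phi(x)=\kappa|x-y|$ with $\kappa\ge0$ and $y\in\bR^n$, then
\begin{equation}\label{davies}
\|e^{\phi}e^{-tP}f\|\le e^{\kappa^2t}\|e^\phi f\|,\qquad
\|e^{\phi}e^{-tP}f\|_1\le e^{(\kappa^2+\f n2)t}\|e^\phi f\|_1.
\end{equation}
\end{lemma}

\begin{proof}
By positivity and density we may take $0\le f\in C_0^\infty$. The conservation law follows from $P^*\gm=0$. Since $1+\f n2-\f{|v|^2}4\le C\gm$,
\[
\f d{dt}\int u=\int\Big(\f n2-\f{|v|^2}4\Big)u\le-\int u+C\int\gm f .
\]
This gives (\ref{pp}) for $p=1$, and then for all $p$ by duality and interpolation. For a bounded function $\phi(x)$ with Lipschitz constant $\kappa$, we have $e^\phi Pe^{-\phi}=P-v\cdot\na\phi$. Completing the square in $v$ gives
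\[
H-v\cdot\na\phi\ge-\kappa^2,\qquad \f{|v|^2}4-v\cdot\na\phi\ge-\kappa^2.
\]
Differentiating $\|e^\phi u\|^2$ and $\int e^\phi u$, we obtain (\ref{davies}) for such $\phi$. Apply this to $\min(\kappa|x-y|,k)$ and let $k\to\infty$.
\end{proof}

\subsection{A sub-elliptic estimate}

For the rest of the paper we set
\[
s=\f5{12},\qquad [W]=\sup_{0<|x-y|\le1}\f{|W(x)-W(y)|}{|x-y|^{5/8}}.
\]
If $|W(x)-W(y)|\le B|x-y|^{2/3}$ for $|x-y|\le1$, then
\begin{equation}\label{interp}
[W]\le B\qquad\text{and}\qquad [W]\le B^{\f{15}{16}}\,(2\|W\|_\infty)^{\f1{16}}.
\end{equation}
Let $\varphi\ge0$ be smooth and even, supported in the unit ball, with integral one, and let $\varphi_l=2^{ln}\varphi(2^l\cdot)$. We need a product estimate of a classical type.

\begin{lemma}\label{product}
Let $W$ be bounded with $[W]<\infty$. For $f,g\in\vS(\bR^n)$, possibly complex-valued, and $1\le k\le n$,
\[
|\w{(\p_kW)f,g}|\le C[W]\big(\|f\|_{H^s}\|g\|+\|f\|\,\|g\|_{H^s}\big).
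\]
\end{lemma}

\begin{proof}
Let $h=f\bar g$ and let $Q$ be the last factor on the right. Then $\|h\|_1\le Q$. From $\|f(\cdot+y)-f\|\le C|y|^s\|f\|_{H^s}$ we get $\|h(\cdot+y)-h\|_1\le C|y|^sQ$, and therefore
\[
\|(\varphi_{l+1}-\varphi_l)*h\|_1\le C2^{-ls}Q.
\]
Since $\p_k\varphi_l$ has integral zero, $\|\varphi_l*\p_kW\|_\infty\le C2^{3l/8}[W]$ for $l\ge0$. Now pair $\p_kW$ with the series
\[
h=\varphi_0*\varphi_0*h+\sum_{l\ge0}(\varphi_{l+1}+\varphi_l)*(\varphi_{l+1}-\varphi_l)*h,
\]
which converges in $\vS$. The first term contributes at most $C[W]Q$, and the term of index $l$ at most $C2^{l(3/8-s)}[W]Q$. The sum is finite because $s>3/8$.
\end{proof}

Let $(\xi,\eta)$ be the variables dual to $(x,v)$, and put $\lambda=\w{\eta}$, $\zeta=\lambda^{-3}\xi$. Denote by $\hat u(\xi,\eta)$ the Fourier transform of $u$ and by $\tilde u(x,\eta)$ its Fourier transform in $v$ alone, both unitary. For $r=0$ and $r=s$, set
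\[
N_ru(\eta)=\lambda\,\|\w{\lambda^{-3}D_x}^r\tilde u(\cdot,\eta)\|_{L^2_x}.
\]
Let $X$ be the Hilbert space with norm
\[
\|u\|_X^2=\int(N_su)^2d\eta=\iint\lambda^2\w{\zeta}^{\f56}|\hat u|^2d\xi d\eta .
\]
We apply Lemma \ref{product} for each fixed $\eta$, after the change of variable $x\mapsto\lambda^{-3}x$. With $W^\lambda(x)=\lambda^2W(\lambda^{-3}x)$, we have $\na W(x)=\lambda(\na W^\lambda)(\lambda^3x)$. As $|\eta|\le\lambda$, we obtain
\begin{equation}\label{bilinear}
|\w{\na W\cdot\na_vu,w}|\le C\int[W^\lambda]\,\big(N_su\,N_0w+N_0u\,N_sw\big)\,d\eta .
\end{equation}
By (\ref{ass}) and (\ref{interp}), $[V^\lambda]\le A$ for all $\lambda$. This is the step that requires the exponent $2/3$.

The next estimate is the main tool of the paper. For the free transport operator, gains of regularity of this kind are classical (\cite{bo}), and the multiplier we use is a variant of the one in the commutator method of \cite{jlt}.

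\begin{prop}\label{subell}
Let $V$ be regular, $w\in C^1([0,T];\vS)$ and $F=(\p_t+P)w$. Then
\begin{equation}\label{sub}
\int_0^T\|w\|_X^2dt\le C\sup_{[0,T]}\|w\|^2+C\int_0^T\big(\|bw\|^2+\|w\|^2+\|F\|\,\|w\|\big)dt .
\end{equation}
In particular, for $f\in\vS$,
\begin{equation}\label{sub2}
\int_0^T\|e^{-tP}f\|_X^2\,dt\le C(1+T)\|f\|^2.
\end{equation}
\end{prop}

\begin{proof}
Let $M$ be the Fourier multiplier with the real, even symbol
\[
m(\xi,\eta)=\f{\xi\cdot\eta}{\lambda^{1/2}(\lambda^6+|\xi|^2)^{7/12}}=\f{\zeta\cdot\eta}{\lambda\w{\zeta}^{7/6}} .
\]
It is selfadjoint and $|m|\le1$. Differentiating the first expression gives
\[
\na_\eta m=\f1{\lambda\w{\zeta}^{7/6}}\Big[\zeta-\f{(\zeta\cdot\eta)\eta}{\lambda^2}\Big(\f12+\f7{2\w{\zeta}^2}\Big)\Big].
\]
Hence $|\na_\eta m|\le5$ and
\[
\xi\cdot\na_\eta m\ge\f{\lambda^2|\zeta|^2}{\w{\zeta}^{7/6}}\Big(\f12-\f7{2\w{\zeta}^2}\Big)\ge\f12\lambda^2\w{\zeta}^{\f56}-4\lambda^2 .
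\]
On the Fourier side, $v\cdot\na_x$ acts as $-\xi\cdot\na_\eta$. Therefore
\begin{equation}\label{poscom}
2\w{v\cdot\na_xw,Mw}=\iint(\xi\cdot\na_\eta m)|\hat w|^2\ge\f12\|w\|_X^2-4\|\w{D_v}w\|^2 .
\end{equation}
By the equation, the left-hand side equals
\[
-\f d{dt}\w{w,Mw}+2\w{F,Mw}-2\w{bw,bMw}+2\w{\na V\cdot\na_vw,Mw}.
\]
The commutator $[b,M]$ has symbol $\f i2\na_\eta m$, so $\|bMw\|\le\|bw\|+3\|w\|$. Since $N_r(Mw)\le N_rw$, the bound (\ref{bilinear}) gives
\[
2|\w{\na V\cdot\na_vw,Mw}|\le C\|w\|_X\|\w{D_v}w\|\le\f14\|w\|_X^2+C\|\w{D_v}w\|^2 .
\]
Finally, $\|\w{D_v}w\|^2\le\|bw\|^2+(1+\f n2)\|w\|^2$. Integration of (\ref{poscom}) in time proves (\ref{sub}), and (\ref{sub2}) follows by (\ref{energy}).
\end{proof}

\subsection{Construction of the semigroup}

\begin{prop}\label{limit}
Let $V_k$ be regular potentials, with a common constant $A$, converging uniformly to $V$; for example $V_k=\varphi_k*V$. Let $P_k$ be the corresponding operators. For $f\in L^2$, the sequence $e^{-tP_k}f$ converges in $L^2$, locally uniformly in $t\ge0$. The limit is a strongly continuous contraction semigroup which depends only on $V$. If $V$ is smooth or Lipschitz, its generator is the closure of $-P|_{C_0^\infty}$.
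\end{prop}

\begin{proof}
It suffices to take $f\in\vS$. Fix $T$, on which the constants may depend in this proof. By (\ref{sub2}), the functions $u_k(t)=e^{-tP_k}f$ are bounded in $L^2(0,T;X)$, so a subsequence converges weakly there to some $u$. By (\ref{interp}), the functions $\eta\mapsto[(V-V_k)^\lambda]$ are bounded by $2A$ and tend to zero pointwise. By dominated convergence, for each $h\in L^2(0,T;X)$,
\[
e_k(h):=\Big(\int_0^T\!\!\int[(V-V_k)^\lambda]^2(N_sh)^2\,d\eta\,d\tau\Big)^{\f12}\longrightarrow0 .
\]
Let $g\in\vS$ and $t\le T$. Put $w_k(\tau)=e^{-(t-\tau)P_k^*}g$ for $\tau\le t$, and $w_k(\tau)=0$ for $\tau>t$. Since $J$ is an isometry of $X$, the norm of $w_k$ in $L^2(0,T;X)$ is at most $C\|g\|$. Differentiating $\w{u_l,w_k}$ in $\tau$, we find
\begin{align*}
\w{u_l(t)-u_k(t),g}={}&\int_0^t\w{\na(V_l-V)\cdot\na_vu_l,w_k}\,d\tau\\
&+\int_0^t\w{\na(V-V_k)\cdot\na_vu_l,w_k}\,d\tau .
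\end{align*}
Let $l\to\infty$ along the subsequence. By (\ref{bilinear}), the first integral is at most $Ce_l(w_k)\|f\|$ in modulus, and so tends to zero. The second is a continuous linear form of $u_l\in L^2(0,T;X)$. It converges to the value of this form at $u$, which is at most $Ce_k(u)\|g\|$ in modulus. Comparing two indices $k$ and $k'$, we obtain
\[
\sup_{t\le T}\|u_k(t)-u_{k'}(t)\|\le C\big(e_k(u)+e_{k'}(u)\big).
\]
Thus the whole sequence converges, and the semigroup properties pass to the limit. Interlacing two sequences shows that the limit depends only on $V$.

If $V$ is smooth or Lipschitz and $V_k=\varphi_k*V$, then $P_kf\to Pf$ in $L^2$ for $f\in C_0^\infty$. The identity $e^{-tP_k}f=f-\int_0^te^{-\tau P_k}P_kf\,d\tau$ shows that the generator of the limit extends $-P|_{C_0^\infty}$. By maximal accretivity, it is the closure of this operator.
\end{proof}

\section{Global-in-time estimates for $e^{-tP}$}

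Upper bounds on $\|e^{-tP}\|_{p\to q}$ are preserved under strong limits in $L^2$. We may therefore assume that $V$ is regular in the first two subsections.

\subsection{Upper bound for short times}

\begin{prop}\label{short}
For $0<t\le1$, one has $\|e^{-tP}\|_{1\to2}\le Ct^{-n}$.
\end{prop}

\begin{proof}
Let $f\in\vS$ with $\|f\|_1=1$, and $u(t)=e^{-tP}f$. By (\ref{pp}), $|\hat u|\le C$. The weight defining $X$ is at least $\lambda^2\w{\zeta}^{2/3}=(\lambda^6+|\xi|^2)^{1/3}$. For $r>0$, it is thus at least $1/r$ outside the set $\{|\eta|\le r^{-1/2},\ |\xi|\le r^{-3/2}\}$. Hence
\[
\|u\|^2\le r\|u\|_X^2+Cr^{-2n}.
\]
Average over $[t/2,t]$. Since $\|u\|$ is nonincreasing, (\ref{sub2}) gives
\[
\|u(t)\|^2\le\f{Cr}t\|u(t/2)\|^2+Cr^{-2n}.
\]
Take $r=\ep t$ with $\ep=\ep(n,A)$ small. Then $y(t)=t^{2n}\|u(t)\|^2$ satisfies $y(t)\le\f12y(t/2)+C$. As $y$ is bounded on $]0,1]$, it follows that $y\le2C$.
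\end{proof}

\subsection{Upper bound for large times}

For $u(t)=e^{-tP}f$ with $f\in\vS$, define the moments
\begin{equation}\label{moments}
(a,j,S)=e^{V/2}\int(1,\ v,\ v\otimes v-I)\,u\,\psi\,dv .
\end{equation}
Then $\Pi u=\gm a$, and (\ref{gap}) gives
\begin{equation}\label{jS}
\|j\|+\|S\|\le C\|(1-\Pi)u\|\le C\|bu\|.
\end{equation}
The function $h=u/\gm$ solves $\p_th+v\cdot\na_xh-\na V\cdot\na_vh=\Delta_vh-v\cdot\na_vh$. Integrating against $\psi^2dv$ and $v\psi^2dv$, we obtain
\begin{align}
\p_ta&=-\na\cdot j+\na V\cdot j,\label{m0}\\
\p_tj+\na a&=-j-\na\cdot S+S\na V.\label{m1}
\end{align}
The next result replaces (\ref{sub2}) by a bound that does not grow with $T$. Its proof uses the cross term between $j$ and $\na a$ that is customary in hypocoercivity (\cite{dms,bdmms}).

\begin{prop}\label{macro}
One has
\[
\int_0^\infty\big(\|\min(|D_x|,1)a\|^2+\|j\|_{H^s}^2+\|S\|_{H^s}^2\big)dt\le C\|f\|^2 .
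\]
\end{prop}

\begin{proof}
Let $\|f\|=1$ and $T>0$, and write $\|\cdot\|_T$ for the norm of $L^2(0,T;L^2)$. Let $K\ge1$ be a parameter. Constants $C_K$ may depend on $K$, constants $C$ do not, and neither depends on $T$. Set $\chi_K=\chi(D_x/K)$, $a_0=\chi_Ka$, $a_1=a-a_0$, and
\[
Y^2=\int_0^T\big(\|a_1\|_{H^s}^2+\|j\|_{H^s}^2+\|S\|_{H^s}^2\big)dt<\infty .
\]

We first bound the low frequencies in terms of $Y$. By Lemma \ref{product} and duality, for $g\in\vS(\bR^n)$,
\[
\|\chi_K(g\na V)\|\le C\|g\|_{H^s}+C_K\|g\|.
\]
By (\ref{energy}) and (\ref{jS}), $\|j\|_T+\|S\|_T\le C$. So (\ref{m0}) and (\ref{m1}) give, with $R=\p_t\chi_Kj+\na a_0$,
\begin{equation}\label{low1}
\|\p_ta_0\|_T+\|R\|_T\le CY+C_K .
\end{equation}
We have $|\w{\chi_Kj,\na a_0}|\le C_K$ at all times, and
\[
\f d{dt}\w{\chi_Kj,\na a_0}=-\|\na a_0\|^2+\w{R,\na a_0}-\w{\na\cdot\chi_Kj,\p_ta_0}.
\]
Integration yields $\|\na a_0\|_T^2\le C_K+\|R\|_T\|\na a_0\|_T+\|\p_ta_0\|_T^2$, whence
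\begin{equation}\label{low2}
\|\na a_0\|_T\le CY+C_K .
\end{equation}

Next we apply Proposition \ref{subell} to $w=u-\gm a_0=(1-\Pi)u+\gm a_1$. We have $bw=bu$, $\|w(t)\|\le C$, and
\[
F=(\p_t+P)w=-\gm\,(\p_ta_0+v\cdot\na a_0).
\]
The spectrum of $a_1$ lies in $\{|\xi|\ge K\}$. Together with (\ref{low1}) and (\ref{low2}), this gives
\begin{equation}\label{wF}
\|w\|_T\le1+CK^{-s}Y,\qquad \|F\|_T\le CY+C_K .
\end{equation}
The moments (\ref{moments}) of $w$ are $a_1$, $j$ and $S$. Since $\w{\xi}\le\lambda^3\w{\zeta}$, for $\vartheta\in\vS(\bR^n_v)$ we have
\[
\Big\|\int w\vartheta\,dv\Big\|_{H^s}\le\int\lambda^{3s-1}N_sw(\eta)\,|\hat\vartheta(-\eta)|\,d\eta\le C_\vartheta\|w\|_X .
\]
Multiplication by $e^{V/2}$ has norm at most $C$ on $H^s$. Indeed, this follows from the difference-quotient form of the $H^s$ norm and the convergence of $\int\min(|y|^{4/3},1)|y|^{-n-2s}dy$. Consequently, by (\ref{sub}) and (\ref{wF}),
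\[
Y^2\le C\int_0^T\|w\|_X^2dt\le CK^{-s}Y^2+C_K(1+Y).
\]
Fix $K$ so that $CK^{-s}\le\f12$. Then $Y$ is bounded independently of $T$, and so is $\|\na a_0\|_T$ by (\ref{low2}). It remains to note that $\|\min(|D_x|,1)a\|\le\|\na a_0\|+\|a_1\|$.
\end{proof}

\begin{prop}\label{large}
For $t\ge1$, one has $\|e^{-tP}\|_{1\to2}\le Ct^{-n/4}$.
\end{prop}

\begin{proof}
Let $f\in\vS$ with $\|f\|_1=1$. By (\ref{pp}), $\|a(t)\|_1\le C$. For $r\ge1$, split the spectrum of $a$ at $|\xi|=r^{-1/2}$. With (\ref{gap}), this gives
\[
\|u\|^2\le\|bu\|^2+Cr\|\min(|D_x|,1)a\|^2+Cr^{-\f n2}.
\]
Average over $[t/2,t]$, and use (\ref{energy}) and Proposition \ref{macro} with initial datum $u(t/2)$:
\[
\|u(t)\|^2\le\f{Cr}t\|u(t/2)\|^2+Cr^{-\f n2}.
\]
Take $r=\ep t$ with $\ep=\ep(n,A)\le\f12$ small. Then $y(t)=t^{n/2}\|u(t)\|^2$ satisfies $y(t)\le\f12y(t/2)+C$ for $t\ge1/\ep$. By Proposition \ref{short}, $y\le C$ on $[1,1/\ep]$. By induction, $y\le 2C$ on $[1,\infty[$.
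\end{proof}

Propositions \ref{short} and \ref{large} give $\|e^{-tP}\|_{1\to2}\le C\gamma(t)^{-n/4}$ for all $t>0$. By duality the same bound holds from $L^2$ to $L^\infty$. Composing two half steps, we get $\|e^{-tP}\|_{1\to\infty}\le C\gamma(t)^{-n/2}$. Interpolation with (\ref{pp}) proves the upper bound in (\ref{main}).

\subsection{Lower bound}

For each $t>0$ we find a function $f\ge0$ and a set $\Omega\subset\bR^{2n}$, depending only on $t$, $n$ and $A$, such that
\begin{equation}\label{half}
\int_\Omega\gm\,e^{-tP}f\ge\f12\int\gm f .
\end{equation}
In both cases below $\gm1_\Omega\in L^2$, so by Proposition \ref{limit} it suffices to check (\ref{half}) for regular $V$. With $\f1q+\f1{q'}=1$, H\"older's inequality then gives
\begin{equation}\label{holder}
\|e^{-tP}\|_{p\to q}\ge\f{\int\gm f}{2\|f\|_p\|\gm1_\Omega\|_{q'}} .
\end{equation}

For $t\le1$, take $f=\chi(t^{-3/2}x)\chi(t^{-1/2}v)$ and
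\[
\Psi=\f{|v|^2}2+V(x)-V(0)+(A+1)(|x|^2+t^3)^{\f13}\ \ge\ \f{|v|^2}2+(|x|^2+t^3)^{\f13}.
\]
For $u(\tau)=e^{-\tau P}f$, we have $\f d{d\tau}\int\Psi\gm u=\int(\mathcal A\Psi)\gm u$, where
\[
\mathcal A=\Delta_v-v\cdot\na_v+v\cdot\na_x-\na V\cdot\na_v .
\]
The terms of $\mathcal A\Psi$ containing $\na V$ cancel, and
\[
\mathcal A\Psi\le n+(A+1)t^{-\f12}|v|\le C\Psi/t .
\]
Since $\Psi\le Ct$ on the support of $f$, Gronwall's lemma gives $\int\Psi\gm u(t)\le C_1t\int\gm f$. By Chebyshev's inequality and the conservation of $\int\gm u$, (\ref{half}) holds with $\Omega=\{\f12|v|^2+|x|^{2/3}\le2C_1t\}$. Both $\Omega$ and the support of $f$ have measure at most $Ct^{2n}$, and $\int\gm f\ge ct^{2n}$. Thus the right-hand side of (\ref{holder}) is at least $ct^{-4\alpha(p,q)}$.

For $t\ge1$, take $f=\chi(x/\sqrt t)\psi(v)$ and $\Omega=\{|x|\le L\sqrt t\}$. By (\ref{davies}), $\|e^{|x|/\sqrt t}u(t)\|\le Ct^{n/4}$. The Cauchy-Schwarz inequality gives
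\[
\int_{\bR^{2n}\setminus\Omega}\gm u(t)\le Ce^{-L/2}t^{\f n2},\qquad\text{while}\qquad\int\gm f\ge ct^{\f n2}.
\]
So (\ref{half}) holds for $L=L(n,A)$ large, and the right-hand side of (\ref{holder}) is at least $ct^{-\alpha(p,q)}$. The proof of Theorem \ref{th1} is complete. \qed

\section{Optimality of the condition on the potential}

In this section $V$ is smooth but need not satisfy (\ref{ass}), and constants depend only on $n$. The following lemma says that a nearly stationary state stays in place for a long time.

\begin{lemma}\label{trap}
Let $f\in D(P)\cap D(P^*)$ and $\mu,T>0$. Assume that
\[
c\mu^{1/r}\le\|f\|_r\le C\mu^{1/r}\quad(1\le r\le\infty),
\]
and that $|\w{u,P^*f}|\le(2T)^{-1/2}\|f\|\,\|bu\|$ for all $u\in D(P)$. Then
\[
\gamma(T)^{\alpha(p,q)}\|e^{-TP}\|_{p\to q}\ge c\,\big(\gamma(T)^{\f n2}/\mu\big)^{\f1p-\f1q}.
\]
\end{lemma}

\begin{proof}
Let $u(t)=e^{-tP}f$. By (\ref{energy}), $\int_0^T\|bu\|\,dt\le(T/2)^{1/2}\|f\|$. Hence
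\[
\w{u(T),f}=\|f\|^2-\int_0^T\w{u,P^*f}\,dt\ge\f12\|f\|^2 .
\]
The left-hand side is at most $\|e^{-TP}\|_{p\to q}\|f\|_p\|f\|_{q'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Theorem \ref{th1} shows that (ii) implies (i). Suppose that (ii) fails. Then there is a sequence $r_k$ such that either $r_k\to0$ and $\omega(r_k)r_k^{-2/3}\to\infty$, or $r_k\to\infty$ and $\omega(r_k)\to\infty$. We take
\[
V(x)=-\sum_kd_k\,\chi\Big(\f{x-x_k}{r_k}\Big),\qquad 0<d_k\le\f12\omega(r_k),
\]
where the balls $B_k=B(x_k,4r_k)$ are disjoint and form a locally finite family. Then $V$ is smooth. The increment of the $k$-th term between $x$ and $y$ is at most $2d_k\min(|x-y|/r_k,1)$. This does not exceed $\omega(|x-y|)$, because $\omega$ is concave and nondecreasing. As $V$ is the infimum of its terms, it obeys the same bound. To disprove (i), it now suffices to apply Lemma \ref{trap} with parameters such that $\gamma(T_k)^{n/2}/\mu_k\to\infty$.

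\emph{Narrow wells.} Suppose that $r_k\to0$. Take $d_k=\f12\omega(r_k)$ and $|x_k|=10k$, after passing to a subsequence with $r_k\le1$ and $d_k\le e^{-10k}$. Fix $g\in C^\infty(\bR;[0,1])$ equal to $1$ on $]-\infty,\f14]$ and to $0$ on $[\f12,\infty[$, and set
\[
f(x,v)=1_{B_k}(x)\,g\Big(\f{\f12|v|^2+V(x)+d_k}{d_k}\Big).
\]
This function is smooth. It is supported in $\{|x-x_k|\le2r_k,\ |v|^2\le d_k\}$ and equals $1$ on $\{|x-x_k|\le r_k,\ |v|^2\le d_k/2\}$. So we can take $\mu_k=(r_k\sqrt{d_k})^n$. Since $f$ is locally a function of the energy $\f12|v|^2+V$, we have $P^*f=Hf$ and
\[
|\w{u,P^*f}|\le\|bu\|\,\|bf\|\le Cd_k^{-\f12}\|f\|\,\|bu\| .
\]
Thus $T_k=cd_k$ is admissible, and $\gamma(T_k)^{n/2}/\mu_k\ge c(d_k^{3/2}/r_k)^n\to\infty$.

\emph{Wide wells.} Suppose that $r_k\to\infty$. We may assume $r_1\ge2$ and $r_{k+1}\ge4r_k$. Take $|x_k|=8r_k$ and $d_k=\min(\f12\omega(r_k),\log r_k)$, so that $d_k\to\infty$. Set
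\[
f=e^{-d_k/2}\gm\,g_k,\qquad g_k(x)=\chi\Big(\f{x-x_k}{2r_k}\Big).
\]
Then $0\le f\le\psi1_{B_k}$, and $f=\psi$ for $|x-x_k|\le r_k$. So we can take $\mu_k=r_k^n$. Since $V=0$ wherever $\na g_k\ne0$, and $v\psi=b^*\psi$,
\[
P^*f=-e^{-d_k/2}\,b^*\cdot(\psi\na g_k),\qquad |\w{u,P^*f}|\le Ce^{-d_k/2}r_k^{-1}\|f\|\,\|bu\| .
\]
Thus $T_k=ce^{d_k}r_k^2$ is admissible, and $\gamma(T_k)^{n/2}/\mu_k\ge ce^{nd_k/2}\to\infty$.

This proves the equivalence. If $\rho\ge0$, then (\ref{decay}) implies (\ref{ass}). On the other hand, the potential made of wide wells satisfies $|V|+\w{x}|\na V|\le C\log(2+|x|)$, and hence (\ref{decay}) for every $\rho<0$. This proves the last assertion.
\end{proof}

\begin{rmk}
The potential made of narrow wells is smooth and is $O(e^{-|x|})$. So even exponential decay of $V$ does not make up for a loss of uniform regularity.
\end{rmk}

\section{Large-time asymptotics for decaying potentials}

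Let $V$ be as in Theorem \ref{th3}, and put $\nu(r)=\sup_{|x|\ge r-1}|V(x)|$. The mollified potentials $\varphi_k*V$ are bounded in modulus by $\nu(|x|)$. In this section, $o(1)$ denotes a function of $t\ge1$ which depends only on $n$, $A$ and $\nu$, tends to zero as $t\to\infty$, and is $O(t^{-\ep})$ for some $\ep>0$ whenever $\nu(r)=O(r^{-\rho})$ with $\rho>0$. By Proposition \ref{limit}, bounds of this form pass to the limit. We therefore assume that $V$ is regular and $|V(x)|\le\nu(|x|)$.

\subsection{Comparison with the heat semigroup in $L^2$}

For $L\ge1$, set $\delta(L)=\nu(\sqrt L)^{1/16}+L^{-1/4}$. The potential acts weakly on low frequencies, in the following sense.

\begin{lemma}\label{small}
If $g\in L^2(\bR^n)$ has its spectrum in $\{|\xi|\le1/L\}$ and $h\in H^s$, then
\[
\|Vg\|\le C\delta(L)\|g\|,\qquad|\w{(\p_kV)h,g}|\le C\delta(L)\|h\|_{H^s}\|g\| .
\]
\end{lemma}

\begin{proof}
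Put $r=\sqrt L$, $V_1=\chi(x/r)V$, $V_2=V-V_1$ and $g_1=\chi(x/2r)g$. Then $g=g_1$ on the support of $V_1$. From $\|g\|_\infty+\|\na g\|_\infty\le CL^{-n/2}\|g\|$ we get $\|g_1\|_{H^1}\le CL^{-n/4}\|g\|$. By (\ref{interp}),
\[
\|V_1\|_\infty+[V_1]\le C,\qquad \|V_2\|_\infty+[V_2]\le C\nu(r)^{1/16}.
\]
The first bound follows. For the second, apply Lemma \ref{product} to $(V_1,h,g_1)$ and to $(V_2,h,g)$, and use $\|g\|_{H^s}\le2\|g\|$.
\end{proof}

\begin{prop}\label{L2}
Let $E_t=e^{t\Delta_x}\Pi$. Then $\|e^{-tP}-E_t\|_{2\to2}\le o(1)$.
\end{prop}

\begin{proof}
Let $1\le L\le\sqrt t$. Set $\delta=\delta(L)$, $\delta'=\delta\,(1+\log(t/L^2))$, and let $\Lambda$ be the orthogonal projection $1_{\{|D_x|\le1/L\}}\Pi$. We first show that
\begin{equation}\label{lowfreq}
\|\Lambda(e^{-t'P}-E_{t'})\|_{2\to2}+\|(e^{-t'P}-E_{t'})\Lambda\|_{2\to2}\le C\delta',\qquad0\le t'\le t .
\end{equation}
The two norms are equal by duality. Let $f\in\vS$ with $\|f\|=1$, and $u(\tau)=e^{-\tau P}f$. Let $g$ be as in Lemma \ref{small}, real, with $\|g\|=1$. For $0\le\tau\le t'$, put
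\[
\phi(\tau)=e^{(t'-\tau)\Delta}g,\qquad I(\tau)=\w{e^{-V}a,\phi}+\w{j,\na\phi}.
\]
By (\ref{m0}) and (\ref{m1}),
\begin{align*}
I'={}&\w{(e^{-V}-1)j,\na\phi}+\w{(1-e^{-V})a,\Delta\phi}+\w{S\na V,\na\phi}\\
&+\w{S,\na^2\phi}-\w{j,\na\Delta\phi}.
\end{align*}
We use Lemma \ref{small} for the first three terms, and $1/L\le\delta$ for the last two:
\[
|I'|\le C\delta\,\big((\|j\|_{H^s}+\|S\|_{H^s})\|\na\phi\|+\|\Delta\phi\|\big).
\]
Now $\int_0^{t'}\|\na\phi\|^2d\tau\le\f12$ and $\|\Delta\phi(\tau)\|\le\min(L^{-2},(t'-\tau)^{-1})$. So Proposition \ref{macro} gives $|I(t')-I(0)|\le C\delta'$. Moreover $\w{u,\phi\psi}=\w{e^{-V/2}a,\phi}$, and this differs from $I$ by at most $C\delta$, again by Lemma \ref{small}. Therefore $|\w{u(t')-E_{t'}f,g\psi}|\le C\delta'$, which proves (\ref{lowfreq}).

Let $a'=1_{\{|D_x|\le1/L\}}a$. Since $\psi a'$ lies in the range of $\Lambda$,
\[
\|(1-\Lambda)u\|\le\|u-\psi a'\|\le\|bu\|+CL\|\min(|D_x|,1)a\|+C\delta .
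\]
By (\ref{energy}) and Proposition \ref{macro}, there is $\tau\in[0,t]$ such that $\|(1-\Lambda)u(\tau)\|\le C(L/\sqrt t+\delta)$. For this $\tau$, write
\begin{align*}
u(t)-E_tf={}&e^{-(t-\tau)P}\big[(1-\Lambda)u(\tau)+\Lambda(u(\tau)-E_\tau f)\big]\\
&+(e^{-(t-\tau)P}-E_{t-\tau})\Lambda E_\tau f-(1-\Lambda)E_tf .
\end{align*}
The last term has norm at most $e^{-t/L^2}\le L/\sqrt t$. With (\ref{lowfreq}), we conclude that
\[
\|e^{-tP}-E_t\|_{2\to2}\le C\delta(L)\Big(1+\log\f t{L^2}\Big)+\f{CL}{\sqrt t}.
\]
The infimum over $L$ of the right-hand side tends to zero, as one sees by taking $L=\kappa\sqrt t$ and letting first $t\to\infty$, then $\kappa\to0$. If $\nu(r)=O(r^{-\rho})$, the choice $L=t^{1/4}$ gives $O(t^{-\ep})$.
\end{proof}

\subsection{Localized initial data}

Proposition \ref{L2} is informative only for data spread over distances of order $\sqrt t$. To treat localized data we apply it at every scale, in the spirit of \cite{al} and of the renormalization argument of \cite{bkl}.

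\begin{prop}\label{local}
Let $y\in\bZ^n$. Let $f\in L^2$ vanish for $x\notin y+[0,1[^n$, and assume that $\|f\|_1\le1$ or $\|f\|\le1$. Then, with $\Gamma_t(x,v)=G_t(x-y)\psi(v)$,
\[
\|e^{-tP}f-\w{f,\gm}\Gamma_t\|\le o(1)\,t^{-\f n4}.
\]
\end{prop}

\begin{proof}
Put $u(t)=e^{-tP}f$, $w(t)=u(t)-\w{f,\gm}\Gamma_t$, and
\[
\|h\|_{(t)}=t^{\f n4}\|e^{|x-y|/\sqrt t}h\|,\qquad t\ge1.
\]
Let $\Theta(t)$ be the supremum of $\|w(t)\|_{(t)}$ over all admissible $V$, $y$ and $f$. We show that $\Theta(t)=o(1)$. Since $\int\gm|f|\le C$ and $\|\Gamma_t\|_{(t)}\le C$, the norms $\|u(t)\|_{(t)}$ and $\|w(t)\|_{(t)}$ differ by at most $C$.

First, $\|u(1)\|_{(1)}\le C$. If $\|f\|\le1$, this follows from (\ref{davies}). If $\|f\|_1\le1$, it follows from (\ref{davies}), Theorem \ref{th1} and
\[
\|u(1)\|_{(1)}^2\le\|u(1)\|_\infty\|e^{2|x-y|}u(1)\|_1.
\]
Using (\ref{davies}) again, we get $\Theta(t)\le Ct^{n/4}$. So $\Theta$ is locally bounded.

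Let $K\ge4$ and $T=(K-1)t$. Constants $C$ below do not depend on $K$. As $E_T\Gamma_t=\Gamma_{Kt}$,
\[
w(Kt)=z+E_Tw(t),\qquad z=(e^{-TP}-E_T)u(t).
\]
The first bound in (\ref{davies}) also holds for $E_T$, by the same energy argument. We use it with $\kappa=2/\sqrt{Kt}\le1/\sqrt t$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{zbound}
\|z\|_{(Kt)}^2\le(Kt)^{\f n2}\|z\|\,\|e^{\kappa|x-y|}z\|\le CK^{\f n2}\|e^{-TP}-E_T\|_{2\to2}\,\|u(t)\|_{(t)}^2 .
\end{equation}

Next let $\beta(x)=\int w(t)\psi\,dv$. Then
\[
E_Tw(t)=\Gamma_T\int\beta\,dx+\psi\int\big(G_T(\cdot-x')-G_T(\cdot-y)\big)\beta(x')\,dx'.
\]
Since $\f34Kt\le T\le Kt$, we have $\|\Gamma_T\|_{(Kt)}\le C$. Integrating $\na G_T$ along a segment, we also get
\[
\big\|\psi\,\big(G_T(\cdot-x')-G_T(\cdot-y)\big)\big\|_{(Kt)}\le C\,\f{|x'-y|}{\sqrt{Kt}}\,e^{|x'-y|/(2\sqrt t)} .
\]
The Cauchy-Schwarz inequality in $x'$ then gives
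\begin{equation}\label{heat}
\|E_Tw(t)\|_{(Kt)}\le C\Big|\int\beta\,dx\Big|+C_0K^{-\f12}\|w(t)\|_{(t)},\qquad C_0=C_0(n).
\end{equation}
By the conservation law of Lemma \ref{elem}, $\int\beta\,dx=\int(1-e^{-V/2})\psi\,u(t)\,dxdv$. Splitting this integral at $|x|=t^{1/4}$, we obtain
\begin{equation}\label{mass}
\Big|\int\beta\,dx\Big|\le C\big(\nu(t^{\f14})+t^{-\f n8}\big)\|u(t)\|_{(t)} .
\end{equation}
Fix $K$ with $C_0K^{-1/2}\le\f14$. By (\ref{zbound})--(\ref{mass}) and Proposition \ref{L2},
\[
\Theta(Kt)\le\f14\Theta(t)+o(1)\,(1+\Theta(t)).
\]
Hence $\Theta(Kt)\le\f12\Theta(t)+o(1)$ for large $t$. As $\Theta$ is locally bounded, it is bounded and tends to zero. If the error term is $O(t^{-\ep})$, decrease $\ep$ so that $K^\ep<2$. The same inequality then shows that $t^\ep\Theta(t)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $U_t=E_te^{-V/2}$, whose kernel is $\psi(v)G_t(x-x')\gm(x',v')$. For $f$ as in Proposition \ref{local} and $t\ge1$,
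\[
\|U_tf\|\le Ct^{-\f n4},\qquad\|U_tf-\w{f,\gm}\Gamma_t\|\le C\|\na G_t\|\le Ct^{-\f n4-\f12}.
\]
Let $Z$ be $L^1$ or $L^{2,\sigma}$, and allow constants to depend on $\sigma$. Decompose $f\in Z\cap L^2$ into its restrictions $f_y$ to the sets $\{x\in y+[0,1[^n\}$, $y\in\bZ^n$. Then $\sum\|f_y\|_1=\|f\|_1$, and $\sum\|f_y\|\le C\|f\|_{L^{2,\sigma}}$ because $\sigma>\f n2$. Summing Proposition \ref{local} over $y$, we get
\[
\|e^{-tP}-U_t\|_{Z\to L^2}\le o(1)\,t^{-\f n4},\qquad\|U_t\|_{Z\to L^2}\le Ct^{-\f n4}.
\]
Now $\w{e^{-2tP}f,g}=\w{e^{-tP}f,Je^{-tP}Jg}$, while $JU_tJ=U_t$ and $U_t^*U_t=\vG_{2t}$. It follows that
\begin{equation}\label{ZZ}
|\w{(e^{-2tP}-\vG_{2t})f,g}|\le o(1)\,t^{-\f n2}\|f\|_Z\|g\|_Z .
\end{equation}
By Proposition \ref{limit}, this holds for the original potential $V$.

For $Z=L^1$, (\ref{ZZ}) is (\ref{as1}) with $(p,q)=(1,\infty)$. The other cases follow by interpolation, since $e^{-tP}$ and $\vG_t$ are uniformly bounded on every $L^r$. The norm $\|\vG_t\|_{1\to\infty}$ is the supremum of the kernel, namely $(8\pi^2t)^{-n/2}e^{-\inf V}$. As $\gamma(t)=2\pi t+O(1)$, we obtain (\ref{as3}).

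Finally, for $0<\ep\le1$, the kernel of $(4\pi t)^{n/2}\vG_t-\w{\cdot,\gm}\gm$ is bounded in modulus by
\[
Ct^{-\ep}\w{x}^{2\ep}\w{x'}^{2\ep}\gm(x,v)\gm(x',v').
\]
If $2\ep<\sigma-\f n2$, this operator is $O(t^{-\ep})$ from $L^{2,\sigma}$ to $L^{2,-\sigma}$. So (\ref{as2}) follows from (\ref{ZZ}) with $Z=L^{2,\sigma}$. The statement on rates is contained in the meaning of $o(1)$.
\end{proof}

\begin{rmk}
Theorem \ref{th2} characterizes the admissible moduli of continuity. It does not assert that (\ref{ass}) is necessary for a given potential to satisfy (\ref{upper}). We have also made no attempt to optimize the exponent $\ep$ in Theorem \ref{th3}.
\end{rmk}

\end{document}
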